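\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\gh}{\operatorname{gh}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\title{BRST analysis of general field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare the covariant and Hamiltonian quantization data of local
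gauge theories that need not be variational. For every theory with a
phase space, the total BRST charges are shown to correspond bijectively,
up to equivalence, to the generating functionals of weak Hamiltonian
structures. The bijection respects locality in space and comes from an
equivalence of differential graded Lie algebras. We construct a phase
space for systems of Kovalevskaya type and, for generic time, locally
for involutive systems and perturbatively for all proper theories. The
correspondence between integrable Lagrange structures and weak Poisson
brackets known in mechanics extends to field theories without gauge
symmetry. For gauge theories it can fail to be injective and to be
surjective, already in one space dimension.
\end{abstract}

\section{Introduction}

A classical theory can be quantized from its histories or from its
initial data. For variational gauge theories these two routes are the BV
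and BFV formalisms \cite{HT}, and much is known about the passage between
them \cite{BH,GD,CMR}. Both routes survive when there is no action. The
covariant one starts from a \emph{Lagrange structure}, which deforms the
classical BRST charge into a total BRST charge \cite{KazLS}. The
Hamiltonian one starts from a \emph{weak Poisson bracket} preserved by
the evolution, which is completed to a pair of generating functions
$(S,\Gamma)$ \cite{LS0}. These structures, and the obstructions to
completing them, are classes of local BRST cohomology \cite{BBH,KLS2}.

Kaparulin, Lyakhovich and Sharapov \cite{KLS} proved that for ordinary
differential equations the two routes start from the same data. They
considered systems in the involutive normal form \cite{LS} with
independent constraints and gauge generators. For these they identified
integrable Lagrange structures with weak Hamiltonian structures, and
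built the total BRST charge from $(S,\Gamma)$ by means of superfields.
They also expressed the hope that the result would carry over to field
theories, at least covariant ones, and named locality in space as the
possible obstacle.

Parts of such an extension are known. Barnich and Henneaux \cite{BH}
compared the Lagrangian and Hamiltonian local BRST cohomology of
variational theories given in Hamiltonian form. Barnich and Grigoriev
\cite{BG} computed the cohomology in functional multivectors for models
of AKSZ type and related it to Lagrange and weak Poisson structures. For
evolution equations without constraints or gauge freedom, bivectors on
the equation are matched with Hamiltonian operators in \cite{KKV,KKVV}.
For general field theories, Sharapov obtained from a Lagrange structure a
Peierls bracket \cite{Sh1} and, under additional assumptions, the
generating functional of a local weak Poisson structure \cite{Sh2}. These
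last constructions go in one direction and do not give a classification.

In this paper we prove the correspondence for field theories. The only
hypothesis is that the theory has a \emph{phase space}: after contractible
pairs are split off, its BRST complex is generated by finitely many
fields on space. Under this hypothesis the two differential graded (dg)
Lie algebras that control quantization are quasi-isomorphic
(Theorem \ref{main}). Hence total BRST charges and pairs $(S,\Gamma)$ have
the same equivalence classes (Theorem \ref{bij}). The number of space
dimensions is arbitrary, gauge symmetries and identities may be
reducible, and no normal form of the equations is presupposed.

We then have to show that a phase space exists, and we do so in three
settings. It exists globally in the fields for systems of Kovalevskaya
type, which include the involutive normal form, Yang--Mills theory and
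Einstein gravity. It exists locally for every involutive system and a
generic choice of time. In perturbation theory we find a necessary and
sufficient condition. Every proper theory meets it for generic time, and
a Lorentz invariant one meets it for every non-null time. Thus locality
in space causes no obstruction in proper covariant perturbative theories.

Field theory does differ from mechanics in another respect: the weak
bracket alone no longer suffices. We prove that the theorem of \cite{KLS}
holds as it stands for field theories without gauge symmetry, and we
disprove it for gauge theories. There are nontrivial integrable Lagrange
structures with zero bracket, and there are invariant weak Poisson
brackets that come from no total BRST charge.

Several tools are borrowed. The superfield construction is that of
\cite{AKSZ,GD,KLS}. The decoupling of contractible pairs follows the idea
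of Brandt \cite{Brandt}. The finiteness condition of Sec.~3.4 is modelled
on the non-characteristic condition for $\cD$-modules \cite{Schapira};
for nonlinear derived versions see \cite{Paugam,KSY}. Comparing polyvector
fields on two spaces through a map between them is customary in derived
Poisson geometry \cite{Pridham}.

The material is arranged as follows. Sec.~2 defines the two deformation
problems. In Sec.~3 we construct phase spaces, and in Sec.~4 we attach a
superfield system to each of them. The quasi-isomorphism is proved in
Sec.~5. Sec.~6 derives the correspondence between Lagrange and weak
Hamiltonian structures and presents the two counterexamples.

\section{Local BRST complex}

\subsection{Local functions}
Space-time has coordinates $(t,x^1,\dots,x^d)$, $d\geq 0$, and $D_t$,
$D_i$ denote the total derivatives. There are finitely many fields
$\varphi^I$. Each has an integer ghost number, whose reduction mod 2 is
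its parity. The fields and their derivatives are called \emph{jets}. All
commutators are graded. We work in either of two classes of local
functions.

In the \emph{smooth class} the jets of ghost number zero are \emph{body
variables}; finitely many of them may be confined to an open set. The
other jets are \emph{formal variables}. A local function is a power series
in the formal variables, each homogeneous term of which involves finitely
many jets and is smooth in the body variables. Explicit dependence on the
space-time coordinates is either allowed or forbidden throughout.

In the \emph{perturbative class} all jets are formal variables. The
homogeneous terms are polynomials over a field $K\supset\R$ with commuting
$\R$-linear derivations $\partial_t,\partial_i$. One may take $K=\R$, or a
field of meromorphic functions when expanding about an analytic
background. Differentials and substitutions are required to preserve the
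origin.

In both cases $A$ denotes the algebra of local functions, graded by ghost
number, and $\fm^k$ the ideal of series starting in degree $k$. Modules
and tensor products are completed, and linear maps are continuous, with
respect to this filtration. A \emph{system} is a pair $(A,s)$, where the
classical BRST differential $s$ is an evolutionary vector field with
$\gh s=1$ and $s^2=0$. Its construction from the equations of motion is
explained in \cite{KazLS,KLS2}. Here it is taken as given.

\subsection{The total BRST charge}
To each field we assign a momentum $\bar\varphi_I$ of opposite ghost
number. Let $A_m$ consist of the local functions that are homogeneous of
degree $m$ in the jets of the momenta, and put
$$
\fl_m=A_m\Big/\Big(D_tA_m+\sum_iD_iA_m\Big),\qquad
\fl=\prod_{m\geq1}\fl_m .
$$
The canonical Poisson bracket maps $\fl_m\times\fl_n$ to $\fl_{m+n-1}$.
The classical BRST charge $\Omega_1\in\fl_1$ is defined by
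$s=\{\Omega_1,\cdot\}$, and this formula extends $s$ to the momenta. So
$\fl$ is a dg Lie algebra. Its cohomology $H^g_m(\fl)$ in ghost number $g$
and momentum degree $m$ is the local BRST cohomology of \cite{KLS,KLS2}.

A \emph{total BRST charge} is a solution
$\Omega=\Omega_1+\Omega_2+\cdots$ of $\{\Omega,\Omega\}=0$ with
$\gh\Omega=1$. Two charges are equivalent if they are related by
$e^{\{G,\cdot\}}$, where $G$ has ghost number $0$ and momentum degree at
least $2$. A \emph{Lagrange structure} is an element of $H^1_2(\fl)$. It is
\emph{integrable} if it equals $[\Omega_2]$ for some total BRST charge.

Equivalence classes of charges are the gauge classes of Maurer--Cartan
elements of $\prod_{m\geq2}\fl_m$. We shall use the Goldman--Millson
theorem \cite{GM,DR} in the following form.

\medskip\noindent
(GM) \emph{Consider real dg Lie algebras $\prod_{m\geq2}\mathfrak a_m$
whose differential preserves $m$ and whose bracket maps
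$\mathfrak a_m\times\mathfrak a_n$ to $\mathfrak a_{m+n-1}$. A morphism that
preserves $m$ and is a quasi-isomorphism for each $m$ induces a bijection
on gauge classes of Maurer--Cartan elements.}

\subsection{Weak Hamiltonian structures}
A \emph{spatial system} $(B,Q,V)$ has finitely many fields $\phi^a$ on
space. Here $B$ is their algebra of local functions, in which only the
derivatives $D_i$ occur and $t$ is a parameter. Further, $Q$ is an
evolutionary vector field with $\gh Q=1$ and $Q^2=0$. The evolution $V$ is
the sum of $\partial_t$, acting on the coefficients, and an evolutionary
vector field of ghost number zero. We require $[Q,V]=0$.

Introduce momenta $\phi^*_a$ with $\gh\phi^*_a=1-\gh\phi^a$, define $B_m$
as before, and put
$$
\fh_m=B_m\Big/\sum_iD_iB_m,\qquad \fh=\prod_{m\geq1}\fh_m .
$$
This space carries the canonical antibracket $(\cdot,\cdot)$ of ghost
number $-1$. We have $Q=(S_1,\cdot)$ and $V=\partial_t+(\Gamma_1,\cdot)$
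for unique $S_1,\Gamma_1\in\fh_1$, and these formulas extend $Q$ and $V$
to the momenta. By $H^g_m(\fh)$ we mean the cohomology of $Q$.

A \emph{Hamiltonian pair} consists of $S=S_1+S_2+\cdots$ and
$\Gamma=\Gamma_1+\Gamma_2+\cdots$, of ghost numbers $2$ and $1$, such that
\begin{equation}\label{SG}
(S,S)=0,\qquad \partial_tS+(\Gamma,S)=0 .
\end{equation}
In the autonomous case these are the master equations of \cite{LS0,KLS}.
Let $\theta$ be an odd variable of ghost number $1$. With the ghost number
lowered by one, $\fh[\theta]$ is a dg Lie algebra with differential
$Q+\theta V$. Equations \eqref{SG} say that
$(S-S_1)+\theta(\Gamma-\Gamma_1)$ is a Maurer--Cartan element. Two pairs are
equivalent if they are gauge equivalent. The infinitesimal transformations
are
$$
\delta(S+\theta\Gamma)=\theta\partial_tG+(S+\theta\Gamma,G),
$$
where $G\in\fh[\theta]$ has ghost number $1$ and momentum degree at least
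$2$.

A \emph{weak Hamiltonian structure} is a class $[P]\in H^2_2(\fh)$ with
\begin{equation}\label{weak}
V[P]=0,\qquad ([P],[P])=0\in H^3_3(\fh).
\end{equation}
It is a weak Poisson bracket preserved by the evolution. By \eqref{SG},
every Hamiltonian pair defines one, namely $[S_2]$.

\section{The phase space of a gauge system}

\subsection{Contractible pairs}
If $t$ is regarded as a parameter, $A$ is the algebra of spatial local
functions of the countably many fields $D_t^k\varphi^I$. Any family of
local functions of definite ghost numbers that can replace these fields is
called a \emph{chart}. A substitution that is invertible on $A/\fm$ and on
$\fm/\fm^2$ is invertible on each $\fm^k/\fm^{k+1}$, hence on $A$. It
therefore takes charts to charts.

Suppose a chart has the form $(\phi,w,v)$, where the $w$'s and $v$'s come
in pairs with $\gh v=\gh w+1$ and their range is unrestricted. Let $\pi$ be
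the restriction to $w=v=0$. Let $E$ and $\rho$ be the derivations that
commute with the $D_i$, annihilate the coefficients and $\phi$, and satisfy
$$
Ew=w,\qquad Ev=v,\qquad \rho v=w,\qquad \rho w=0 .
$$
On $\ker\pi$ the operator $E$ has the inverse
$E^{-1}F=\int_0^1F(\phi,\epsilon w,\epsilon v)\,d\epsilon/\epsilon$.

\begin{definition}
A \emph{phase space} of $(A,s)$ is a chart $(\phi,w,v)$ with finitely many
$\phi$'s, such that $sw=v$ and $s$ preserves the algebra $B$ of spatial
local functions of $\phi$.
\end{definition}

A phase space defines the spatial system
\begin{equation}\label{QV}
Q=s|_B,\qquad V=\pi D_t|_B .
\end{equation}
Since $[s,\rho]=E$, the operator $\kappa=\rho E^{-1}(1-\pi)$ satisfies
\begin{equation}\label{kappa}
[s,\kappa]=1-\pi,\qquad [D_i,\kappa]=0 .
\end{equation}
It is $B$-linear in the graded sense and vanishes on $B$.

The same homotopy applies when a \emph{trivial pair} of space-time fields
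$y,y'$ with $sy=y'$ is added to a system. The momenta of $y,y'$ form another
such pair, and the homotopy now commutes with $D_t$ as well. Thus adding a
trivial pair replaces $\fl$ by a larger dg Lie algebra, and the inclusion is
a quasi-isomorphism.

\begin{lemma}\label{decouple}
Let $(\phi^1,\dots,\phi^n,w,v)$ be a chart with $v=sw$. Suppose that
$\rho s\phi^a\in\fm^2$ when $\phi^a$ is a body variable. Suppose also that
for formal $\phi^a$ the function $\rho s\phi^a$ is, modulo $\fm^2$, a linear
combination over $A/\fm$ of spatial derivatives of formal $\phi^b$ with
$b<a$. Then the system has a phase space.
\end{lemma}

\begin{proof}
The derivation $N=[s,\rho]-E$ annihilates $w$ and $v$, and
$N\phi=\rho s\phi$. So its image lies in $\ker\pi$. Both $N$ and $E^{-1}$
preserve $\fm^k$. To a monomial in the formal variables assign the sum of
the indices $a$ of its $\phi$-factors. On $\fm^k/\fm^{k+1}$ this sum is
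bounded, $N$ lowers it, and $E^{-1}$ preserves it. Hence the series
$$
\tilde\phi=\sum_{j\geq0}(-E^{-1}N)^j\phi
$$
converges, and $(E+N)\tilde\phi=0$. The substitution $\phi\mapsto\tilde\phi$
is the identity on $A/\fm$ and is unitriangular on $\fm/\fm^2$. So
$(\tilde\phi,w,v)$ is a chart. In this chart $[s,\rho]$ is the Euler vector
field of $w$ and $v$, and its kernel consists of the functions of
$\tilde\phi$. As $s$ commutes with $[s,\rho]$, it preserves this kernel.
\end{proof}

\subsection{Systems of Kovalevskaya type}
Consider the smooth class. Let $\ell^I$ be the part of $s\varphi^I$ of degree
at most one in the formal variables. If $\gh\varphi^I=-1$, it is the
left-hand side of an equation of motion. Otherwise it is linear in the jets
of ghost number $\gh\varphi^I+1$, and it describes a gauge transformation, a
Noether identity or a reducibility relation. In both cases we call the jets
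of ghost number $\gh\varphi^I+1$ that occur in $\ell^I$ its \emph{arguments}.

Given integers $n_I$, assign the \emph{weight} $n_I+k$ to $D_t^k\varphi^I$
and to all its spatial derivatives. We say that the system is of
\emph{Kovalevskaya type} if one can choose the $n_I$ and divide the fields
into two groups $p^\alpha$, $q^\beta$ so that:
\begin{itemize}
\item[(K1)] the arguments of $\ell^I$ have weight at most $n_I$;
\item[(K2)] linearizing the functions $\ell^\alpha$ of the first group with
respect to their $q$-arguments of weight exactly $n_\alpha$ gives an
invertible matrix $\sigma$ of spatial differential operators over $A/\fm$.
\end{itemize}
No condition is imposed on the higher terms of $s$. Nor is the order of the
coefficients restricted in those $\ell^I$ that are linear in formal
variables.

\begin{theorem}\label{kov}
A system of Kovalevskaya type has a phase space.
\end{theorem}

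\begin{proof}
Let $b^I$ be the part of $s\varphi^I$ quadratic in the formal variables.
Choose $c$ so that in every monomial of $b^I$ the weights of the two formal
factors add up to at most $n_I+c$. Fix an integer $r$ larger than $c$, than
all $n_I$, and than the weights of all jets that enter $\sigma^{\pm1}$ or
restrict the domain.

Let $\phi$ consist of the $D_t^k\varphi^I$ of weight at most $r$, ordered by
weight. For $j>r$ let $p_{[j]}$ and $q_{[j]}$ be the time derivatives of
weight $j$ of the two groups, and put $w_{[j]}=p_{[j]}$,
$v_{[j]}=sp_{[j]}$. Since $v_{[j]}$ is obtained from $sp$ by at least one
time differentiation, (K1) and (K2) give
$$
v_{[j]}\equiv\sigma q_{[j]}+\cdots\pmod{\fm^2}.
$$
The arguments of the omitted terms are spatial derivatives of $p_{[j]}$ or
have weight less than $j$. These relations can be solved for $q_{[j]}$ by
induction on $j$, first for the body variables and then for the formal
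ones. Hence $(\phi,w,v)$ is a chart.

We check the hypotheses of Lemma \ref{decouple}. The derivation $\rho$ kills
all jets of weight at most $r$, maps $\fm^3$ into $\fm^2$, and maps
functions of body variables into $\fm$. For $\phi=D_t^k\varphi^I$ we have
$$
s\phi\equiv D_t^k\ell^I+D_t^kb^I\pmod{\fm^3}.
$$
The arguments of $D_t^k\ell^I$ have weight at most $r$, so
$\rho D_t^k\ell^I\in\fm^2$. Modulo $\fm^2$, the function $\rho D_t^kb^I$ is a
sum of terms $a\,(\rho z')z''$. Here $a$ depends on body variables, $z'$ and
$z''$ are formal jets, $z'$ has weight greater than $r$, and $\gh z'=1$. The
weight of $z''$ is then less than $n_I+k+c-r<n_I+k$. So $z''$ is a spatial
derivative of a formal $\phi^b$ that precedes $\phi$. Finally,
$\gh z''=\gh\phi$, so no such term occurs when $\phi$ is a body variable.
\end{proof}

The involutive normal form is of Kovalevskaya type, also when its drift,
constraints and gauge generators contain spatial derivatives. In the notation
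of \cite{KLS}, take $p=(\eta^i,\lambda^\alpha,\xi_a)$ of weight $1$ and
$q=(x^i,c^\alpha,\eta_a)$ of weight $0$. Then $\sigma$ is diagonal with
entries $\pm1$.

For Yang--Mills theory, give the ghost $c$, the potential $A_\mu$ and the
antifields $A^{*\mu}$, $c^*$ the weights $0,1,3,4$. Take
$p=(A_0,A^{*i},c^*)$ and $q=(c,A_i,A^{*0})$. For Einstein gravity use the same
weights, with $p=(g_{0\mu},g^{*ij},\xi^*_\mu)$ and
$q=(\xi^\mu,g_{ij},g^{*0\mu})$. The middle block of $\sigma$ is then a nonzero
multiple of $g^{00}(\gamma^{ik}\gamma^{jl}-\gamma^{ij}\gamma^{kl})$, where
$\gamma^{ij}$ is the inverse spatial metric. The other two blocks are
invertible because $g_{\mu\nu}$ is. So (K2) holds for $d\geq2$ and spacelike
slices, in agreement with the BV--BFV analysis of \cite{CS}.

\subsection{Involutive systems of PDEs}
Let $C$ be a complex of free modules with basis $\varphi^I$ over one of the
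Noetherian domains $\R[\xi_0,\dots,\xi_d]$ or $K[D_t,D_1,\dots,D_d]$. We call
$C$ \emph{proper} if it is exact in negative ghost numbers and its dual, with
basis $\bar\varphi_I$, is exact in non-positive ghost numbers. For a linear
theory this says that all Noether identities, gauge symmetries and
reducibility relations have been taken into account; cf.\ \cite{KLS2}. The
skew field of fractions is flat, and over it exactness of the dual in ghost
number $-g$ is the same as exactness of $C$ in ghost number $g$. Hence
\begin{equation}\label{torsion}
\text{a proper complex is acyclic over the field of fractions.}
\end{equation}

In the smooth class, let a derivative of $\varphi^I$ of total order $k$ have
\emph{total weight} $n_I+k$. Suppose that the arguments of each $\ell^I$ have
total weight at most $n_I$. Linearize $\ell^I$ in the arguments of total
weight $n_I$, evaluate at a point $z$ of the body, and replace derivatives by
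the components of a covector $\xi$. This gives the principal symbol
$\Sigma(\xi)$. We call the system \emph{involutive at $z$} if $\Sigma$ defines
a proper complex over $\R[\xi]$. In other words, the chosen identities and
gauge generators are complete already at the level of symbols, as in the
formal theory of PDEs \cite{Seiler}.

A statement holds \emph{for generic time} if it holds after every linear change
of coordinates for which the covector $dt$ avoids some proper algebraic subset.

\begin{theorem}\label{inv}
If a system is involutive at $z$, then for generic time it has a phase space
in a neighbourhood of $z$.
\end{theorem}

\begin{proof}
By \eqref{torsion}, $\Sigma(dt)$ is an exact complex of vector spaces for
generic time. We choose the two groups by increasing ghost number. Let the
fields of lowest ghost number be $p$'s. If $\Sigma(dt)$ is injective on the
span of the $p$'s of ghost number $g$, choose the $q$'s of ghost number $g+1$
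so that the corresponding square minor is nonzero. The remaining fields of
ghost number $g+1$ are the next $p$'s. They span a complement to the image of
$\Sigma(dt)$, which is also its kernel, so the process continues. In the
highest ghost number no $p$'s remain.

Condition (K1) holds because the weight does not exceed the total weight. An
argument of $\ell^I$ of weight $n_I$ carries no spatial derivatives. So
$\sigma$ is a matrix of functions whose value at $z$ consists of the chosen
square blocks. It is invertible near $z$, and Theorem \ref{kov} applies.
\end{proof}

\subsection{Perturbative theories}
In the perturbative class let $C=\fm/\fm^2$ be the BRST complex of the free
limit. It is a free module over $K[D_t,D_1,\dots,D_d]$ with basis $\varphi^I$.
Put $R=K[D_1,\dots,D_d]$.

\begin{theorem}\label{pert}
A perturbative system has a phase space, after finitely many trivial pairs are
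added, if and only if $H(C)$ is finitely generated over $R$. If $C$ is proper,
this holds for generic time. If in addition $K=\R$ and $C$ is Lorentz
invariant, it holds whenever $dt$ is not null.
\end{theorem}

\begin{proof}
The ring $R$ is Noetherian, and its finitely generated modules have finite
resolutions by finitely generated free modules. This is Hilbert's syzygy
theorem lifted from the associated graded ring \cite{MR}. If there is a phase
space, $H(C)$ is the cohomology of the free $R$-module on the $\phi$'s, so it
is finitely generated.

Conversely, let $H(C)$ be finitely generated. Then there is a
quasi-isomorphism $g:F\to C$ from a bounded complex of finitely generated free
$R$-modules. Its cone is contractible, since it is bounded, acyclic and free.
The mapping cylinder of $g$ therefore splits in two ways:
$$
C\oplus\operatorname{Cone}(1_F)\cong F\oplus\operatorname{Cone}(g).
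$$
Each cone is a finite sum of complexes $W\xrightarrow{1}W$ with $W$ projective
and countably generated. By Eilenberg's swindle,
$W\oplus R^\infty\cong R^\infty$, where $R^\infty$ is free of countable rank.
A trivial pair of space-time fields adds to $C$ the summand
$R^\infty\xrightarrow{1}R^\infty$. Add one such pair in each degree where a $W$
occurs. Both cones are then absorbed, and the enlarged $C$ has an $R$-basis
$(\phi,w,v_0)$ in which $\phi$ is a basis of $F$ and $v_0$ is the linear part
of $sw$. Put $v=sw$. Then $(\phi,w,v)$ is a chart with $\rho s\phi\in\fm^2$,
and Lemma \ref{decouple} applies.

Let $C$ be proper. The module $H(C)$ is finitely generated over
$K[D_t,D_1,\dots,D_d]$, and by \eqref{torsion} each generator is annihilated
by a nonzero operator. For generic time the principal symbols of these
finitely many operators do not vanish at $dt$. The operators can then be made
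monic in $D_t$, so $H(C)$ is finitely generated over $R$.

In the Lorentz invariant case the annihilator of $H(C)$ is a nonzero invariant
ideal of polynomials. The common zeros of its principal symbols form a proper
algebraic subset of $\mathbb C^{1+d}$, invariant under dilations and complex
Lorentz transformations. The orbit of a non-null covector under these
transformations is open, so it is not contained in this subset. Hence the
annihilator contains an operator monic in $D_t$.
\end{proof}

Some restriction on the time is unavoidable. For the Klein--Gordon equation in
light-cone coordinates, $u_{tx}=u$, one has $H(C)=\R[D_x,D_x^{-1}]$, and there
is no phase space.

\section{Superfield formulation}

Let $(B,Q,V)$ be a spatial system and write $\Phi=(\phi,\phi^*)$. Regard $\Phi$
as a collection of space-time fields, and introduce partners $\tau\Phi$ of
ghost number $\gh\Phi-1$. Extend $\tau$ to a derivation on spatial local
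functions of $\Phi$ that commutes with the $D_i$ and kills the coefficients.
Then $\ev=1+\theta\tau$ is evaluation on the superfields
$\Phi+\theta\,\tau\Phi$.

Let $\cS$ be the algebra of space-time local functions of $\phi$ and
$\tau\phi$. Up to signs, $\tau\phi^*$ and $\phi^*$ serve as the momenta of these
fields, and we define $\cS_m$ and $\fl(\cS)$ accordingly. Put
\begin{equation}\label{sS}
s\Phi=Q\Phi,\qquad s\,\tau\Phi=D_t\Phi-V\Phi-\tau Q\Phi .
\end{equation}
Equivalently,
\begin{equation}\label{ev}
(s+\theta D_t)\ev=\ev\,(Q+\theta V).
\end{equation}
The relations $Q^2=[Q,V]=0$ give $s^2=0$. We call $(\cS,s)$ the
\emph{superfield system}. Its equations of motion are the involutive normal
form, now with spatial derivatives and with any order of reducibility.

For $F\in\fh[\theta]$ let
$$
h(F)=\int[\ev F]_\theta\;dt\,d^dx,\qquad [a+b\theta]_\theta=b .
$$
As in \cite{AKSZ,GD,KLS}, the signs of the momenta are chosen so that
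$\{h(F),\ev\Phi\}=\ev\,(F,\Phi)$. It follows that $\{h(F),h(G)\}=h((F,G))$. The
differential \eqref{sS} is generated by
$$
\Omega_1=\Omega_{\rm kin}+h(S_1+\theta\Gamma_1),\qquad
\Omega_{\rm kin}=\int\sum_a\pm\,\phi^*_aD_t\phi^a\;dt\,d^dx ,
$$
where $\Omega_{\rm kin}$ generates $\tau\Phi\mapsto D_t\Phi$. By \eqref{ev},
$h:\fh[\theta]\to\fl(\cS)$ is a morphism of dg Lie algebras.

The superfield system has $(B,Q,V)$ as a phase space. Indeed, put
\begin{equation}\label{wk}
w_k=D_t^k\tau\phi,\qquad v_k=sw_k=D_t^{k+1}\phi+\cdots,\qquad k\geq0 .
\end{equation}
The omitted terms involve only $D_t^j\phi$ and $w_j$ with $j\leq k$, so
$(\phi,w,v)$ is a chart. Any other system with this phase space is related to
$\cS$ as follows.

\begin{lemma}\label{f}
If $(B,Q,V)$ comes from a phase space of $(A,s)$, there is an algebra
homomorphism $f:\cS\to A$ that commutes with $s$, $D_t$, $D_i$ and is the
identity on $B$.
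\end{lemma}

\begin{proof}
Put $f(\phi)=\phi$ and $f(\tau\phi)=\kappa D_t\phi$, and extend $f$ to jets so
that it commutes with the total derivatives. Since $\kappa$ is $B$-linear,
$\kappa D_t:B\to A$ is a derivation. It commutes with the $D_i$ and kills the
coefficients. Hence $f\tau=\kappa D_t$ on $B$. By \eqref{QV}, \eqref{kappa} and
\eqref{sS},
$$
sf(\tau\phi)=(1-\pi)D_t\phi-\kappa D_tQ\phi
=f(D_t\phi-V\phi-\tau Q\phi)=f(s\,\tau\phi).
$$
Also $sf(\phi)=Q\phi=f(s\phi)$.
\end{proof}

\section{The local BRST cohomology of PDEs}

Fix a system with a phase space, and a map $f$ as in Lemma \ref{f}. Let
$$
M_m=A\otimes_{\cS}\cS_m,\qquad
\fn_m=M_m\Big/\Big(D_tM_m+\sum_iD_iM_m\Big).
$$
The elements of $M_m$ are local functions of the fields $\varphi$ and of the
momenta $\phi^*,\tau\phi^*$. Substitution of $f$ gives a chain map
$\cS_m\to M_m$. The formal adjoint of the linearization of $f$ expresses
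$\bar\varphi$ through $\phi^*$ and $\tau\phi^*$, and gives an $A$-linear chain
map $f_*:A_m\to M_m$. Both maps commute with all total derivatives. We thus have
\begin{equation}\label{cospan}
\fh_m[\theta]\xrightarrow{\ fh\ }\fn_m\xleftarrow{\ f_*\ }\fl_m .
\end{equation}
We show that both arrows are quasi-isomorphisms, and then take the brackets
into account.

\subsection{Elimination of time derivatives}

\begin{lemma}\label{left}
The map $fh$ is a quasi-isomorphism for every $m\geq1$.
\end{lemma}

\begin{proof}
Put $w_k^*=D_t^k\tau\phi^*$ and $v_k^*=sw_k^*$. As in \eqref{wk}, $v^*_k$ equals
$D_t^{k+1}\phi^*$ plus terms linear in the spatial jets of $D_t^j\phi^*$ and
$w^*_j$ with $j\leq k$. So $\phi,\phi^*,w,v,w^*,v^*$ form a chart for
$\bigoplus_mM_m$, and $s$ preserves the functions of $\phi,\phi^*$. Apply the
homotopy \eqref{kappa} to all the pairs. It preserves $m$ and commutes with the
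$D_i$. Hence the inclusion
$$
\fh_m\to\overline M_m=M_m\Big/\sum_iD_iM_m
$$
is a quasi-isomorphism. By \eqref{ev}, we have a chain map
$$
f\ev:(\fh_m[\theta],\,Q+\theta V)\to(\overline M_m[\theta],\,s+\theta D_t).
$$
It induces the above inclusion both on the multiples of $\theta$ and on the
quotients by them. So it is a quasi-isomorphism too.

The map $fh$ is the composite of $f\ev$ with the surjection
$a+b\theta\mapsto\int b\,dt$. The kernel of this surjection is the cone of
$D_t:\overline M_m\to D_t\overline M_m$. It remains to show that $D_t$ is
injective on $\overline M_m$.

Since $D_t$ preserves the degree in the formal jets of $\varphi$, consider a
nonzero homogeneous $b\in\overline M_m$. Let $\chi$ run over the momenta
$\phi^*,\tau\phi^*$, and treat the $\chi_k=D_t^k\chi$ as independent spatial
fields. By Euler's identity and $m\geq1$, some variational derivative
$\delta b/\delta\chi_k$ is nonzero. For the largest such $k$,
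$$
\frac{\delta(D_tb)}{\delta\chi_{k+1}}
=\frac{\delta b}{\delta\chi_k}+D_t\frac{\delta b}{\delta\chi_{k+1}}
=\frac{\delta b}{\delta\chi_k}\neq0 .\qedhere
$$
\end{proof}

\noindent\textit{Remark.} The proof applies to $A=\cS$ and $f=1$, so $h$ itself
is a quasi-isomorphism. Neither this argument nor the construction of $h$
depends on the ghost number of the bracket. If one starts from momenta with
$\gh\phi^*=2-\gh\phi$, then $h$ takes values in functionals with the antibracket
of Sec.~2.3. We use this variant in Sec.~6.3.

\subsection{Change of fields}

\begin{lemma}\label{right}
The map $f_*:\fl_m\to\fn_m$ is a quasi-isomorphism for every $m\geq1$.
\end{lemma}

\begin{proof}
Let $\cD=A[D_t,D_i]$ and $\cD'=A[D_i]$ be the completed rings of space-time and
of spatial differential operators. Let $U$ be the free $\cD$-module on the
variations $\delta\varphi$, and $U_f$ the free $\cD$-module on $\delta\phi$ and
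$\delta\tau\phi$. Linearizing $s$ makes them complexes, and linearizing $f$
gives a $\cD$-linear chain map $f':U_f\to U$.

Use the phase space chart for $A$ and the chart \eqref{wk} for $\cS$. As a
complex of $\cD'$-modules, each of $U_f$ and $U$ is the direct sum of the span
of the $\delta\phi$ and a contractible complex with basis $\delta w,\delta v$.
On the first summand $f'$ is the identity. Therefore
$Z=\operatorname{Cone}(f')$ is contractible over $\cD'$.

We claim that $Z$ is contractible over $\cD$. Consider the sequence of complexes
$$
0\to\operatorname{End}_{\cD}Z\to\operatorname{End}_{\cD'}Z
\xrightarrow{\ [D_t,\,\cdot\,]\ }\operatorname{End}_{\cD'}Z\to0 .
$$
To see that it is exact we need only check surjectivity. Let $e$ run over a
$\cD$-basis of $Z$. The elements $D_t^je$ form a topological $\cD'$-basis, on
which a continuous $\cD'$-linear map may take arbitrary values. Given $g$, put
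$$
k(e)=0,\qquad k(D_t^{j+1}e)=D_tk(D_t^je)-g(D_t^je).
$$
Then $[D_t,k]=g$. Now $\operatorname{End}_{\cD'}Z$ is acyclic, hence so is
$\operatorname{End}_{\cD}Z$. The identity of $Z$ is thus a $\cD$-linear
coboundary, which proves the claim.

So $f'$ is a homotopy equivalence of finitely generated free $\cD$-modules.
Passing to formal adjoints turns $U$, $U_f$, $f'$ into $A_1$, $M_1$, $f_*$.
Hence $f_*:A_1\to M_1$ is a homotopy equivalence whose inverse and homotopies
are $A$-linear and commute with all total derivatives. Such an equivalence
passes to tensor powers over $A$ and, by symmetrization, to the symmetric powers
$A_m$ and $M_m$. It then descends to the quotients by total derivatives.
\end{proof}

\subsection{The brackets}
The complex $\fn=\prod_m\fn_m$ has no bracket, so \eqref{cospan} is not yet an
equivalence of Lie algebras. We obtain one from the conormal bundle of the graph
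of $f$.

\begin{theorem}\label{main}
Let $(A,s)$ have a phase space with spatial system $(B,Q,V)$. Then there are a
dg Lie algebra $\fk=\prod_{m\geq1}\fk_m$ and morphisms of dg Lie algebras
$$
\fl\longleftarrow\fk\longrightarrow\fh[\theta]
$$
that preserve $m$ and are quasi-isomorphisms for every $m\geq1$. For a
superfield system, $h:\fh[\theta]\to\fl$ is itself such a quasi-isomorphism.
\end{theorem}

\begin{proof}
The last statement is the remark above. For the first, take the product of the
two systems. Its independent fields are $\varphi$ and $\Psi=(\phi,\tau\phi)$, with
momenta $\bar\varphi$ and $\bar\Psi$. Let $\mathfrak p$ be its dg Lie algebra of
functionals. The point transformation $\Psi\mapsto\Psi-f(\Psi)$ gives the
canonical variables
$$
\varphi,\qquad \Psi'=\Psi-f(\Psi),\qquad
\bar\varphi'=\bar\varphi+f_*\bar\varphi,\qquad \bar\Psi .
$$
Restriction to $\Psi'=\bar\varphi'=0$ is a surjection
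$\res:\mathfrak p\to\fn$. Let $\mathfrak i$ be its kernel. For a functional in
$\mathfrak i$, the variational derivatives with respect to $\varphi$ and
$\bar\Psi$ vanish upon restriction. Every term of the bracket of two such
functionals contains one of these derivatives, so $\mathfrak i$ is a Lie
subalgebra. The classical BRST charge of the product lies in $\mathfrak i$,
because $fs=sf$. Thus $\mathfrak i$ is a dg Lie subalgebra, and $\res$ is a chain
map.

For $X\in\fl_m$ and $F\in\fh_m[\theta]$ put
$$
j(X,F)=(-1)^{m-1}X+h(F)\in\mathfrak p_m .
$$
Multiplication by $(-1)^{m-1}$ is an automorphism of $\fl$, and functionals of
the two factors commute. So $j:\fl\oplus\fh[\theta]\to\mathfrak p$ is a morphism
of dg Lie algebras, and
$$
\res j(X,F)=fh(F)-f_*X .
$$
Let $\mathfrak p_m[\epsilon,d\epsilon]$ denote the polynomial differential forms
in an even variable $\epsilon$ with values in $\mathfrak p_m$. Define
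$$
\fk_m=\big\{(X,F,\gamma)\in\fl_m\oplus\fh_m[\theta]\oplus
\mathfrak p_m[\epsilon,d\epsilon]\ :\ \gamma(0)=j(X,F),\
\gamma(1)\in\mathfrak i\big\}.
$$
Then $\fk$ is a dg Lie algebra. Its projections to $\fl$ and $\fh[\theta]$ are
morphisms. They are surjective, as one sees by taking
$\gamma=(1-\epsilon)j(X,F)$.

The kernel of the projection to $\fl$ consists of the triples with $X=0$.
Applying $\res$ to $\gamma$ maps it onto the complex
$$
\big\{(F,\beta)\ :\ \beta\in\fn[\epsilon,d\epsilon],\
\beta(0)=fh(F),\ \beta(1)=0\big\}.
$$
This is the homotopy fibre of $fh$, which is acyclic by Lemma \ref{left}. The
kernel of the last map is
$\{\gamma\in\mathfrak i[\epsilon,d\epsilon]:\gamma(0)=0\}$, which is acyclic by
the Poincar\'e lemma. So the projection to $\fl$ is a quasi-isomorphism. For the
projection to $\fh[\theta]$ the argument is the same, with $-f_*$ in place of
$fh$ and Lemma \ref{right} in place of Lemma \ref{left}.
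\end{proof}

The connecting homomorphism of the sequence
$0\to\theta\fh\to\fh[\theta]\to\fh\to0$ is $V$. This gives all the local BRST
groups of positive momentum degree in Hamiltonian terms. The result is a
multivector counterpart of the decomposition found in \cite{BH}.

\begin{corollary}\label{seq}
For all $g$ and all $m\geq1$ there is an exact sequence
$$
0\to\operatorname{coker}\big(V|H^g_m(\fh)\big)\to H^g_m(\fl)\to
\ker\big(V|H^{g+1}_m(\fh)\big)\to0 .
$$
The map onto the kernel takes the Poisson bracket to the antibracket.
\end{corollary}

\section{Lagrange structures and weak Hamiltonian structures}

\subsection{The correspondence}
Applying (GM) to the morphisms of Theorem \ref{main}, we obtain the following.

\begin{theorem}\label{bij}
For a system with a phase space, the equivalence classes of total BRST charges
are in bijection with the equivalence classes of Hamiltonian pairs. In
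particular, this holds for the systems of Theorems \ref{kov}, \ref{inv} and
\ref{pert}. For a superfield system, every total BRST charge is equivalent to
$$
\Omega_{\rm kin}+h(S+\theta\Gamma)
$$
for a Hamiltonian pair $(S,\Gamma)$, which is unique up to equivalence.
\end{theorem}

The last statement inverts the superfield construction of \cite[Sec.~7]{KLS}. It
also shows that, in a superfield system, all time derivatives outside the kinetic
term can be removed from a total BRST charge by a local canonical transformation.

For $g=1$ and $m=2$, Corollary \ref{seq} gives a map from Lagrange structures to
$V$-invariant classes in $H^2_2(\fh)$. It restricts to a map
\begin{equation}\label{map}
\begin{gathered}
\{\text{integrable Lagrange structures}\}\longrightarrow
\{\text{weak Hamiltonian structures}\},\\
[\Omega_2]\longmapsto[S_2].
\end{gathered}
\end{equation}
The theorem of \cite{KLS} is that \eqref{map} is bijective in mechanics.

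\begin{corollary}\label{literal}
Suppose that a system has a phase space and that $H^g_m(\fh)=0$ for $g<m$. Then
\eqref{map} is a bijection, and each integrable Lagrange structure determines its
total BRST charge up to equivalence. The vanishing condition holds for every
smooth system with a phase space and without gauge symmetry, that is, with all
$\gh\varphi^I\leq0$ and with $H^g(A,s)=0$ for $g<0$.
\end{corollary}

\begin{proof}
By Corollary \ref{seq}, $H^1_2(\fl)=\ker(V|H^2_2(\fh))$, and $H^2_3(\fl)$ embeds in
$H^3_3(\fh)$. Moreover, $H^2_m(\fl)=0$ for $m\geq4$ and $H^1_m(\fl)=0$ for
$m\geq3$. Solve the master equation by increasing momentum degree. The obstruction
in degree $m$ lies in $H^2_m(\fl)$, so the only one is the second condition in
\eqref{weak}. The ambiguity in degree $m$, modulo equivalence, is controlled by
$H^1_m(\fl)$, so there is none beyond $[\Omega_2]$.

Now let there be no gauge symmetry. Then $\gh\phi\leq0$ and $\gh\phi^*\geq1$, and
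$H(B,Q)=H(A,s)$ by \eqref{kappa}. Filter $\fh_m$ by the total ghost number of the
momenta; this filtration is finite. The part of $Q$ that acts on the momenta
raises this number. So the associated graded differential $Q_0$ acts on the
$\phi$'s only. The maps
$$
F\mapsto\frac{\delta F}{\delta\phi^*_a},\qquad
(F^a)\mapsto\frac1m\int\phi^*_aF^a\,d^dx
$$
exhibit $(\fh_m,Q_0)$ as a retract of a direct sum of shifted copies of $(B,Q)$.
Its cohomology is therefore carried by terms in which the $\phi$'s have total
ghost number zero. Such terms have ghost number at least $m$.
\end{proof}

For the mechanical systems of \cite{KLS} the vanishing condition follows from the
Koszul resolution in Sec.~4.1 of that paper, so their theorem is recovered. The
next two examples show that \eqref{map} need not be a bijection for gauge field
theories. Both are in involutive normal form, with no constraints and with
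irreducible gauge symmetry. We use the smooth class, with or without explicit
dependence on the coordinates.

\subsection{A Lagrange structure with zero bracket}
Take two space dimensions and the equation
$$
u_t=u_{yy}+\lambda_x .
$$
It is the superfield system of the fields $u$, $c$ of ghost numbers $0$, $1$, with
$\lambda=\tau c$ and
$$
Qu=c_x,\qquad Qc=0,\qquad Vu=u_{yy},\qquad Vc=c_{yy}.
$$
The momenta $u^*$ and $c^*$ have ghost numbers $1$ and $0$. They obey
$$
Qu^*=0,\qquad Qc^*=\pm u^*_x,\qquad Vu^*=-u^*_{yy},\qquad Vc^*=-c^*_{yy}.
$$
Put $G=\int u^*c^*_y\,dx\,dy$. Since $u^*$ is odd and $\partial_x\partial_y$ is
self-adjoint, $QG=\pm\int u^*u^*_{xy}\,dx\,dy=0$. So $(S_1,\Gamma_1+G)$ is a
Hamiltonian pair with zero bracket, and $h(\theta G)$ is an integrable Lagrange
structure.

Suppose this Lagrange structure were trivial. By Theorem \ref{main}, we would have
$G=VF-QF'$ with $F,F'\in\fh_2$ of ghost numbers $1$ and $0$. Setting $u=c=0$
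commutes with $Q$ and $V$. So we may assume that $F=\int u^*Lc^*$ and
$F'=\int c^*L'c^*$, where $L$ and $L'$ are spatial differential operators. Then
$$
\partial_y=\dot L-\partial_y^2\circ L-L\circ\partial_y^2+\partial_x\circ L''
$$
for some $L''$, where the dot is the time derivative of the coefficients. Every
operator has a unique decomposition $L=L_0+\partial_x\circ L_1$ with $L_0$ free of
$\partial_x$. Hence
$$
\partial_y=\dot L_0-\partial_y^2\circ L_0-L_0\circ\partial_y^2 .
$$
The right-hand side is zero or has order at least two, a contradiction. Thus
\eqref{map} is \emph{not injective}.

\subsection{A weak Poisson bracket without a BRST charge}
Let $\mathfrak g$ be the Lie algebra with basis $e_1,\dots,e_8$ whose only nonzero
bracket is $[e_1,e_2]=e_3$. In one space dimension, consider the zero curvature
equation for $\mathfrak g$-valued fields,
$$
u_t=\lambda_x+[u,\lambda].
$$
It is the superfield system of
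$$
Qc=-\tfrac12[c,c],\qquad Qu=c_x+[u,c],\qquad V=\partial_t .
$$
This spatial system is in turn a superfield system in the variable $x$, built on
the fields $c^a$ alone, with $u=\tau c$.

Let $\mathfrak t$ be the Grassmann algebra on $c^a$ and conjugate momenta $b_a$, all
of ghost number $1$, taken in positive degree in $b$. Its coefficients are functions
of $t,x$ or constants, according to our convention. By the remark in Sec.~5.1, there
is a quasi-isomorphism of dg Lie algebras
$$
h':\big(\mathfrak t[\vartheta],\ \{\mu,\cdot\}+\vartheta\partial_x\big)\to(\fh,Q),
\qquad \mu=\pm c^1c^2b_3 .
$$
Here $\vartheta$ is the odd partner of $x$. The Maurer--Cartan elements of
$\mathfrak t$ are the Lie quasi-bialgebra structures on $\mathfrak g$ \cite{KS}. Put
$$
\nu=c^1b_4b_5+c^4b_3b_6+c^2b_7b_8 .
$$
Direct computation gives
\begin{equation}\label{nu}
\{\mu,\nu\}=0,\qquad
\tfrac12\{\nu,\nu\}=\pm c^1b_3b_5b_6=\pm\{\mu,b_2b_5b_6\}.
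\end{equation}
Hence $P=h'(\nu)$ is a weak Hamiltonian structure. Up to an overall factor, its
nonzero brackets are
\begin{gather*}
\{u^4(x),u^5(x')\}=u^1\delta(x-x'),\qquad
\{u^3(x),u^6(x')\}=u^4\delta(x-x'),\\
\{u^7(x),u^8(x')\}=u^2\delta(x-x').
\end{gather*}

Suppose that $(S,S)=0$ and $[S_2]=[P]$. By (GM), $S-S_1$ is equivalent to the image
of a Maurer--Cartan element of $\mathfrak t[\vartheta]$ whose part quadratic in $b$ is
cohomologous to $\nu$. After a gauge transformation this part equals $\nu$. The
element has ghost number $3$, so at $\vartheta=0$ it is $\nu+\zeta$, with $\zeta$
cubic in the $b$'s. The master equation gives
$$
\{\mu,\zeta\}+\tfrac12\{\nu,\nu\}=0,\qquad \{\nu,\zeta\}=0 .
$$
Let $\zeta_0$ be the coefficient of $b_2b_5b_6$ in $\zeta$. The coefficient of
$c^1b_3b_5b_6$ in $\{\mu,\zeta\}$ is $\pm\zeta_0$, so the first equation and
\eqref{nu} force $\zeta_0=\pm1$. The coefficient of $b_5b_6b_7b_8$ in $\{\nu,\zeta\}$
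is also $\pm\zeta_0$, so the second equation forces $\zeta_0=0$. This is a
contradiction.

By Theorem \ref{bij}, no total BRST charge induces $[P]$. Thus \eqref{map} is
\emph{not surjective}. Moreover, \eqref{nu} shows that the Lagrange structure $h(P)$
has zero Massey square, although it is not integrable. So the higher obstructions
identified in \cite{KLS2}, which vanish in mechanics, do occur.

In the autonomous setting of \cite{KLS}, injectivity fails for this model as well.
There $V=0$. The cocycle $G=h'(b_7b_8)$ is nontrivial in $H^1_2(\fh)$, because
$\mathfrak t[\vartheta]$ has no elements of ghost number $1$ quadratic in $b$. By
Corollary \ref{seq}, the Hamiltonian pair $(S_1,G)$ gives a nontrivial integrable
Lagrange structure with zero bracket.

\section{Conclusion}

Whenever a local gauge theory has a phase space, its covariant and Hamiltonian
deformation problems are equivalent, and the equivalence respects locality in space.
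This extends the correspondence of \cite{KLS} from irreducible mechanical systems to
field theories with reducible gauge symmetries and identities. The objects that
correspond are the total BRST charge and the whole pair $(S,\Gamma)$. The leading
terms suffice in irreducible mechanics and in the absence of gauge symmetry, but not
for gauge field theories in general.

In perturbation theory, Theorem \ref{pert} determines exactly when a phase space
exists up to trivial pairs, and it covers every proper theory for generic time.
Outside perturbation theory we have proved sufficient conditions only. We have not
considered nontrivial topology of space or of the field bundle. The results concern
the classical data from which the two quantizations start; a comparison of the
resulting quantum theories, including their anomalies, remains to be made.

\end{document}
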